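# First Passage and Cover Times of Branching Random Walk on the Hypercube under Strong Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a branching random walk on $\{0,\dots,b-1\}^d$ whose particles mutate at rate one and reproduce or die at i.i.d. genotype-dependent rates. We find the leading order, as $d\to\infty$, of the first passage time to a distant genotype and of the cover time. Earlier work assumed that mutation is faster than reproduction, and we remove this assumption. For bounded rates both times are linear in $d$, with explicit constants. For Gaussian rates they are asymptotic to constants times $\sqrt d\log d$, and the constants solve an entropy-constrained optimization problem. For unit exponential rates both are asymptotic to $e\log d\,\log\log d$. For heavier tails they converge in law with no rescaling. The deterministic quasispecies equation gives the correct leading order for bounded and very light-tailed rates, and is too early for Gaussian and heavier tails.

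## 1. Introduction

Quasispecies theory explains the evolution of RNA viruses by a balance between mutation and selection [7]. Its basic equation describes an infinite population, in which every genotype is present at every positive time. In a population founded by one individual, a genotype can be selected only after it has been produced.

Blanchet and Zhang [4] proposed to measure this delay by the first passage times of a branching random walk (BRW) on the sequence space $\mathbb H=\{0,\dots,b-1\}^d$. They treated a constant growth rate and asked what happens on a random fitness landscape [4, Section 5.1]. They also noted that the known results for Gaussian-type landscapes [2] concern the mean-field equation and not the particles.

Their sequel [5] answers the question for i.i.d. growth rates bounded by a constant smaller than the mutation rate. Under that hypothesis no genotype can sustain itself, because its carriers mutate away faster than they replicate. This excludes every landscape in which fit genotypes act as master sequences, and in particular every law that is unbounded above.

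**Main contribution.** We determine the leading order on such landscapes. Let $\tau_y$ be the first time a particle reaches $y$, and let $\tau_{\rm cov}=\max_y\tau_y$. Let $\tau_y^{\rm mf}$ be the time at which the mean-field equation predicts the arrival at $y$. The answer is governed by $a(s)$, the growth rate that is exceeded with probability $e^{-s}$.

**Results by regime.** Let $y$ be at distance about $\alpha d$ from the founder, with $\alpha>0$, and condition on survival.

| Growth rates | $\tau_y$ | $\tau_y^{\rm mf}/\tau_y$ |
|---|---|---|
| bounded (Theorem 2) | $\sim T(\alpha)\,d$ | $\to1$ |
| $a$ unbounded and slowly varying (Theorem 3) | $\sim\alpha\, d\log a(d)/a(d)$ | $\to1$ |
| $a$ regularly varying of index $\kappa\in(0,1)$, e.g. Gaussian (Theorem 3) | $\sim c_\kappa(\alpha)\,d\log a(d)/a(d)$ | at most a constant $<1$ |
| $a(s)\sim\sigma s$, e.g. exponential (Theorem 4) | $\sim(e/\sigma)\log d\,\log\log d$ | $\to0$ |
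| $a(s)\ge s^\kappa$ for some $\kappa>1$ (Theorem 5) | converges in law | $\to0$ |

In each regime we also determine the leading order of the cover time.

**Relation to prior work.** In its regime, [5] proves tightness of $\tau_y$ around a deterministic center and allows any lower tail. That result is more precise than ours where both apply. Zhang [15] found the cover time up to $O(1)$ for a constant growth rate not exceeding the mutation rate. We know of no earlier cover time asymptotics on a random landscape. Models in which each mutation creates a new genotype [6, 14] have no geometry, and so no target.

Several ideas below come from elsewhere.

- Decomposing the first moment by the number of jumps and tilting the holding times follows [5].
- Boosting a small hitting probability with many independent particles follows [4, 15].
- Entropy along a bridge plays a similar role in Martinsson's work on first-passage percolation [12].
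- Describing hitting times by balls that grow around high sites is the lilypad model, which Ortgiese and Roberts [13] introduced for Pareto rates on a lattice of fixed dimension.
- Lemma 15 is a form of the multivariate covering lemma of information theory [8].

**Organization of the paper.** Section 2 defines the model. Sections 3 and 4 state the results for bounded and unbounded rates and outline the arguments. Section 5 discusses consequences and limitations. The appendices contain the proofs.

## 2. Model setup and notation

Fix $b\ge2$. Write $d_{\rm H}$ for Hamming distance and $|x|=d_{\rm H}(\mathbf 0,x)$. The landscape $(\xi(z))_{z\in\mathbb H}$ is i.i.d., with a law that does not depend on $d$, and $\xi$ denotes a variable with this law. As in [5], a particle at $z$ jumps (mutates) at rate one to a uniform neighbor, splits in two at rate $\xi(z)_+$, and dies at rate $\xi(z)_-$.

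We write $P_x^\xi$ for the law of the BRW started from one particle at $x$, given the landscape. We write $\mathbb P$ for the joint law of the landscape and the BRW started at $\mathbf 0$. The event that the population never dies out is $\mathsf S$.

Let $X$ be the rate-one walk of a single particle. The expected number of particles at $y$, given the landscape, is
$$\bar N_t(y)=E_{\mathbf 0}\Big[\exp\Big(\int_0^t\xi(X_s)\,ds\Big);\,X_t=y\Big].$$
This solves the parabolic Anderson equation, which is the unnormalized quasispecies equation. Define
$$\tau_y^{\rm mf}=\inf\Big\{t:\int_0^t\bar N_s(y)\,ds\ge1\Big\}.$$

Put $a(s)=\inf\{x:\mathbb P(\xi>x)\le e^{-s}\}$ and $a_\infty=\operatorname{ess\,sup}\xi$. We realize the landscape as $\xi(z)=a(\mathcal E(z))$, where the *marks* $\mathcal E(z)$ are independent unit exponentials. We always assume:

- **(A1)** Either $a_\infty>1$, or $a_\infty\le1$ and $\mathbb E[1/(1-\xi)]>1$.
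- **(A2)** For some $K_0$ and all $x\ge0$, $\ \mathbb P(\xi<-K_0(1+x))\le\min\{\mathbb P(\xi>x),e^{-x}\}$.

Condition (A1) is supercriticality. Condition (A2) holds for every law that is bounded below, and for Gaussian laws. If $a_\infty<\infty$, it says that $\xi$ is bounded below.

**Notation.** Targets $y=y_d\ne\mathbf 0$ are deterministic unless stated otherwise. Limits of random times are in probability under $\mathbb P(\cdot\mid\mathsf S)$. We write whp for "with $\mathbb P$-probability tending to one". Lemma 9 gives $\liminf\mathbb P(\mathsf S)>0$, so such statements survive the conditioning. Constants $c,C>0$ do not depend on $d$.

## 3. The bounded regime

Set
$$p_0(s)=\frac{1+(b-1)e^{-bs/(b-1)}}b,\qquad p_1(s)=\frac{1-e^{-bs/(b-1)}}b,\qquad \ell_\alpha=(1-\alpha)\log p_0+\alpha\log p_1 .$$
The coordinates of $X$ are independent, so its transition probability across distance $m$ is $q_m(t)=\exp(d\,\ell_{m/d}(t/d))$; see [4, Lemma 6]. For a constant growth rate $\lambda$ and mutation rate $\mu$, the first-moment equation of [4] at time $td$ reads $\lambda t+\ell_\alpha(\mu t)=0$. On a bounded random landscape the same equation applies with effective rates.

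A *profile* is a measurable function $\phi=\phi(\xi)$, bounded away from $0$ and $\infty$, with $\mathbb E\phi^2=1$. Define
$$\mu_\phi=(\mathbb E\phi)^2\in(0,1],\qquad \lambda_\phi=\mathbb E[\xi\phi^2]-1+\mu_\phi ,$$
$$T(\alpha)=\inf\{t>0:\ \lambda_\phi t+\ell_\alpha(\mu_\phi t)>0\text{ for some profile }\phi\}.\tag{1}$$
A lineage with profile $\phi$ spends its time at fitness values whose law is that of $\xi$ weighted by $\phi^2$. It mutates at rate $\mu_\phi$.

**Proposition 1.** *Let $a_\infty<\infty$. Then $T$ is finite and nondecreasing on $[0,1]$, and positive on $(0,1]$. Moreover, $T(0)>0$ if $a_\infty<1$, and $T(0)=0$ if $a_\infty>1$.*

**Theorem 2.** *Let $a_\infty<\infty$ and $|y|/d\to\alpha\in[0,1]$, with $(\alpha,a_\infty)\ne(0,1)$. Then*
$$\tau_y/d\to T(\alpha),\qquad \tau_y^{\rm mf}/d\to T(\alpha),\qquad \tau_{\rm cov}/d\to T(1).$$

The threshold that [4] found for nearby targets is therefore located by the largest growth rate, however rare that rate is.

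The lower bound is a first moment computation. For the upper bound we count lineages that follow a time-changed bridge and prefer sites according to $\phi$. The entropy cost of a bridge is convex in time, so these lineages never pass through a bottleneck.

## 4. The unbounded regime

### 4.1 Tails lighter than exponential

Suppose that $a(s)\to\infty$ is regularly varying of index $\kappa\in[0,1)$. A site with rate $v\asymp a(d)$ needs about $a(d)^r$ particles to send a descendant to a given site at distance $r\asymp d$. This takes time about $r\log a(d)/v$, so the natural time scale is
$$\mathfrak t_d=\frac{d\log a(d)}{a(d)}.$$
The population crosses the cube by hopping between ever higher peaks, and entropy decides which sequences of peaks exist.

An *$\alpha$-route* consists of an integer $k\ge1$, random symbols $Z_0=0,Z_1,\dots,Z_{k+1}\in\{0,\dots,b-1\}$ with $Z_{k+1}\sim{\rm Bernoulli}(\alpha)$, and numbers $h_1,\dots,h_k>0$ such that
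$$\sum_{i\in S}h_i\le H\big((Z_i)_{i\in S}\mid Z_{k+1}\big)\qquad\text{for all }S\subseteq\{1,\dots,k\}.\tag{2}$$
Here $H$ is Shannon entropy in nats. Write $r_i=P(Z_i\ne Z_{i+1})$, and call $\sum_{i=1}^kr_i/h_i^\kappa$ the *cost* of the route. Define
$$c_\kappa(\alpha)=\lim_{\delta\downarrow0}\ \inf\{\text{cost of an $\alpha$-route with }r_0\le\delta\},\qquad c_\kappa^{\rm mf}(\alpha)=\inf_{\alpha\text{-routes with }k=1}\frac{r_0+r_1}{h_1^\kappa}.$$
The limit exists by monotonicity.

**Theorem 3.** *Let $a$ be as above and $|y|/d\to\alpha\in(0,1]$. Then*
$$\tau_y/\mathfrak t_d\to c_\kappa(\alpha)>0,\qquad \tau_{\rm cov}/\mathfrak t_d\to\sup_{0<\alpha'\le1}c_\kappa(\alpha')<\infty .$$

1. *If $\kappa=0$, then $c_0(\alpha)=\alpha$ and $\tau_y^{\rm mf}/\mathfrak t_d\to\alpha$.*
2. *If $\kappa>0$, then $\tau_y^{\rm mf}\le(c_\kappa^{\rm mf}(\alpha)+o(1))\mathfrak t_d$ whp, and $c_\kappa^{\rm mf}(\alpha)<c_\kappa(\alpha)$.*

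For standard Gaussian rates, $\kappa=1/2$ and $\mathfrak t_d\sim\sqrt{d/8}\,\log d$. The mean-field equation is early because it lets a tiny fraction of a particle start growing on a distant high peak at once. A real population must first climb through lower peaks.

### 4.2 Exponential and heavier tails

**Theorem 4.** *Let $a(s)\sim\sigma s$ with $\sigma>0$, and let $|y|/d\to\alpha\in(0,1]$. Then*
$$\frac{\tau_y}{\log d\,\log\log d}\to\frac e\sigma,\qquad \frac{\tau_{\rm cov}}{\log d\,\log\log d}\to\frac e\sigma,$$
*while $\tau_y^{\rm mf}=O(\log d)$ whp.*

The constant $e$ is the optimal ratio between the heights of successive peaks.

In the *infinite-alleles process*, each mutation produces a new genotype with an independent rate. Let $\zeta_n\in(0,\infty]$ be the time of its $n$th mutation, and let $\zeta=\lim_n\zeta_n$.

**Theorem 5.** *Suppose that $a(s)\ge s^\kappa$ for some $\kappa>1$ and all large $s$. For any targets $y\ne\mathbf 0$, the law of $(\tau_y,\tau_{\rm cov})$ given $\mathsf S$ converges to the law of $(\zeta,\zeta)$ given $\zeta<\infty$. Moreover, $\tau_y^{\rm mf}\to0$.*

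**Corollary 6.** *Suppose that the law of $\xi$ is continuous, and let $y^*$ be the fittest genotype. The asymptotics of $\tau_y$ in Theorems 2–4 hold for $\tau_{y^*}$, with $\alpha=1-1/b$.*

## 5. Discussion and open questions

### 5.1 The biological perspective

For mutation rate $\nu$, one applies the theorems to $\xi/\nu$ and divides all times by $\nu$. In Theorems 3 and 4 the leading order then does not depend on $\nu$. So the leading-order delay caused by faster mutation, found for nearby targets in [4, 5], has no counterpart for distant targets on these landscapes. On bounded landscapes where the population can survive, nearby targets take time of order $d$ when $\nu>a_\infty$, and time $o(d)$ when $\nu<a_\infty$.

### 5.2 The mathematical perspective

Theorems 2–4 give the first order only, and we have no closed form for $c_\kappa$ when $\kappa>0$. We do not treat $(\alpha,a_\infty)=(0,1)$, or the exact order for $|y|=o(d)$ when $a_\infty>1$ outside Theorem 5. Unbounded laws that satisfy none of the hypotheses of Theorems 3–5 also remain open, as do correlated landscapes.

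# Appendix

## A. Preliminary facts

Let $\mathsf P$ be the one-step kernel of the walk. Two distinct sites have at most $b$ common neighbors. The BRW is monotone in the landscape under the natural coupling.

Since $p_1(s)\le\min\{s,p_0(s)\}$, the function $\ell_\alpha\le0$ decreases in $\alpha$, and $q_m(t)\le(t/d)^m$. Also,
$$s\mapsto\ell_\alpha(s)/s\ \text{ is strictly increasing.}\tag{3}$$
Indeed, $\log p_0$ is strictly convex and vanishes at $0$, while $\log p_1$ is negative and increasing.

A *clone* consists of a mutant, or the founder, together with its descendants that have not mutated again. At a site with $\xi(z)\ge h>1$, it dominates a birth–death process with birth rate $h$ and death rate $1$. That process dies out with probability $1/h$. Given that it is alive at time $t$, its size is geometric with mean at least $e^{(h-1)t}$ [1, Chapter III]. Hence
$$P(\text{the clone has fewer than $n$ members at time }t)\le 1/h+ne^{-(h-1)t}.\tag{4}$$

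For sites $y,z$, split the neighbors $z'$ of $z$ into three *classes* according to $d_{\rm H}(z',y)-d_{\rm H}(z,y)\in\{-1,0,1\}$. The class sizes depend only on $d_{\rm H}(z,y)$. Fix a finite family of bounded functions $f$ of $\xi$, and write $f(z)=f(\xi(z))$. Call $z$ *$y$-regular* if
$$\Big|\sum_{z'\in\mathcal C}(f(z')-\mathbb Ef)\Big|\le d^{3/4}\qquad\text{for each of its classes $\mathcal C$ and each }f.$$

**Lemma 7.** *A given site is $y$-regular whp. Whp, for all $x$ and $y$, at most $d^{2/3}$ neighbors of $x$ are not $y$-regular.*

*Proof.* The first claim is Hoeffding's inequality. For the second, fix $x$, $y$ and a set of $k=\lceil d^{2/3}\rceil$ neighbors of $x$. Each member shares at most $bk=o(d^{3/4})$ neighbors with the other members. Deleting the shared neighbors makes the sums independent between members. An irregular member has a reduced sum exceeding $d^{3/4}/2$ in absolute value, which has probability at most $e^{-c\sqrt d}$. So all $k$ are irregular with probability at most $e^{-cd^{7/6}}$. There are at most $b^{2d}2^{bd}$ choices of $x$, $y$ and the set. ∎

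**Lemma 8.** *Fix $y\ne\mathbf 0$ and $n\ge1$. The BRW and the infinite-alleles process can be coupled so that the following holds outside an event of probability $O(n^2/d)$. Their first $n$ mutations occur at the same times and found clones with the same marks and histories. In the BRW these mutations land on distinct sites other than $\mathbf 0$ and $y$.*

*Proof.* Reveal the mark of a site when it is first visited. Drive the $i$th clone, in order of birth, by the same independent randomness in both processes. The $i$th mutation lands on $y$ or on a visited site with conditional probability at most $(i+1)/d$. ∎

**Lemma 9 (amplification).** *We have $\liminf_d\mathbb P(\mathsf S)>0$. There is a constant $C_0$ with the following property. Let $n\ge\log d$, $t>0$ and $A\subseteq\mathbb H$ be deterministic, and suppose that whp*
$$P_x^\xi(\tau_y\le t)\ge e^{-n}\qquad\text{for all }y\in A\text{ and }|x|\le C_0n .$$
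*Then $\mathbb P(\max_{y\in A}\tau_y\le t+C_0n\mid\mathsf S)\to1$. If $\xi$ is bounded, then also $\max_{y\in A}\tau_y^{\rm mf}\le t+C_0n+1$ whp.*

*Proof.* **Step I: a supercritical subpopulation.** By (A1) there are $a_0,K>0$ and $\Lambda>\max\{1,a_0\}$ such that
$$w=\frac{\mathbf 1\{\xi\ge-K\}}{\Lambda-\xi\wedge a_0}\qquad\text{satisfies}\qquad\mathbb Ew>1.\tag{5}$$
If $a_\infty>1$, take $a_0\in(1,a_\infty)$ and $\Lambda$ close to $a_0$. Otherwise take $a_0=a_\infty$ and use monotone convergence.

Apply Lemma 7 to $w$ with $y=\mathbf 0$, and let $G$ be the set of regular sites where $w>0$. Thin the BRW by capping the rates at $a_0$ and killing particles that leave $G$. At every regular site, $\mathsf P(w\mathbf 1_G)\ge\mathbb Ew-o(1)\ge1$. Therefore
$$\mathsf P(w\mathbf 1_G)+(\xi\wedge a_0-1)w\ge(\Lambda-1)w\qquad\text{on }G.$$
So the mean total $w$-weight of the thinned process grows at least at rate $\Lambda-1>0$. Since $w\asymp1$ on $G$, there is a constant $L$ such that a particle anywhere in $G$ has on average at least $3$ thinned descendants after time $L$. The variance of this number is bounded. By Chebyshev's inequality, $N$ particles in $G$ have at least $2^kN$ thinned descendants at time $kL$ for every $k$, except with probability $C/N$.

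**Step II: reaching $N$ particles.** Choose $\lambda_0>0$ with $\mathbb P(\xi\ge\lambda_0)>0$. Call a clone successful if its rate is at least $\lambda_0$ and it reaches size $N$ within unit time. A clone with a fresh mark is successful with probability at least $c_N>0$. Applying this to the founder, with $N$ large, gives $\liminf\mathbb P(\mathsf S)>0$.

While the population is alive, mutations occur at rate at least one. So on $\mathsf S$ the time of the $M$th mutation is tight, for each fixed $M$. By Lemma 7, the first $M$ mutations land on regular sites whp. By Lemma 8, the probability that they all occur and none founds a successful clone is at most $(1-c_N)^M+o(1)$. Hence, on $\mathsf S$ and up to an arbitrarily small probability, there is a tight stopping time at which some site of $G$ within distance $M$ of $\mathbf 0$ holds $N$ particles.

**Step III: conclusion.** Run the thinned process for a further time $kL$, where $k=\lceil5n\rceil$. Except with probability $C/N$, this produces at least $e^{3n}$ particles. The expected number that make more than $C'n$ jumps in this period is at most $Ne^{a_0kL}P({\rm Poisson}(kL)>C'n)$. This is $o(1)$ for a large constant $C'$ that does not depend on $N$. A given $y\in A$ is then missed by all these particles with probability at most $\exp(-e^{2n})\le e^{-d^2}$. Take a union bound over $A$, and let $N\to\infty$.

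Now let $\xi$ be bounded. Whp $\mathbf 0$ is regular, and then the founder has a descendant in $G$ at time $1$ with probability at least $c$. So, given the landscape, the expected number of particles within distance $C_0n$ of $\mathbf 0$ at time $1+kL$ is at least $e^{3n}$. The descendants of each spend expected time at least $ce^{-n}$ at $y$ during the next $t+1$ time units. ∎

## B. Proofs for the bounded regime

*Proof of Proposition 1.* Monotonicity follows from that of $\ell_\alpha$. Take $w$ as in (5), with $K$ so large that $w>0$, and put $\phi=w/(\mathbb Ew^2)^{1/2}$. Since $\xi w^2\ge\Lambda w^2-w$,
$$\lambda_\phi\ge\Lambda-1+\mathbb Ew\,(\mathbb Ew-1)/\mathbb Ew^2>0 .$$
As $\ell_\alpha(s)\to-\log b$ when $s\to\infty$, $T$ is finite.

For every profile, $\lambda_\phi\le a_\infty-1+\mu_\phi$. So $\lambda_\phi t+\ell_\alpha(\mu_\phi t)$ is at most $a_\infty t+\alpha\log t$. For $\alpha=0$ it is at most $(a_\infty-1)t+O(t^2)$. This gives both positivity claims. If $a_\infty>1$, some profile has $\lambda_\phi>\mu_\phi$, and $\ell_0(s)\ge-s$ gives $T(0)=0$. ∎

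### B.1 First moment computation

**Lemma 10.** *Under the hypotheses of Theorem 2, if $0<t_1<T(\alpha)$, then $\mathbb E\int_0^{t_1d}\bar N_s(y)\,ds\to0$.*

*Proof.* Write $m=|y|$. By Proposition 1, either $\alpha>0$ or $a_\infty<1$.

**Step I: a uniform gap.** We show that there is $c_1>0$ such that, for large $d$,
$$\lambda_\phi+\ell_{m/d}(\mu_\phi t)/t\le-c_1\qquad\text{for all profiles $\phi$ and all }t\le t_1.\tag{6}$$
By (3) it suffices to take $t=t_1$. Choose $t_2\in(t_1,T(\alpha))$ and write $\mu=\mu_\phi$. By (1),
$$\lambda_\phi+\ell_\alpha(\mu t_1)/t_1\le\ell_\alpha(\mu t_1)/t_1-\ell_\alpha(\mu t_2)/t_2 .$$
The right side is negative and continuous in $\mu\in(0,1]$. For small $\mu$ we instead bound the left side by $a_\infty-1+\mu+\alpha\log(\mu t_1)/t_1\le-c$. This proves (6) with $\ell_\alpha$ in place of $\ell_{m/d}$. Finally, $\ell_{m/d}\le(1-o(1))\ell_\alpha$ uniformly, and $\lambda_\phi\le a_\infty$.

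**Step II: short times.** We have $\bar N_s(y)\le e^{a_\infty s}q_m(s)$. Let $s\le\delta d$, with $\delta$ small. If $\alpha>0$, the bound $q_m(s)\le\delta^m$ makes this exponentially small in $d$. If $\alpha=0$, then
$$q_m(s)\le (s/d)\,p_0(s/d)^{d-1}\le(s/d)\,e^{-(1+a_\infty)s/2},$$
and the integral over $[0,\delta d]$ is $O(1/d)$.

**Step III: discarding paths.** Let $s\in[\delta d,t_1d]$, and decompose $\bar N_s(y)$ by the number $n$ of jumps. Paths with $n>Kd$ contribute at most $e^{-d}$ if $K$ is large. Paths with $n<\nu d$ contribute at most $e^{-cd}$ if $\nu$ is small. Indeed, there are none if $\nu<\alpha$, and if $\alpha=0$ their contribution is at most $e^{a_\infty s}P({\rm Poisson}(s)<\nu d)$.

Call a jump a *revisit* if it lands on an earlier site of the path. The bound on common neighbors gives $\mathsf P^3(x,x')\le C/d^2$ for all $x,x'$. So for $i\le Kd$, the $i$th jump is a revisit with probability at most $C/d$, conditionally on the first $i-3$ jumps. Split the jumps by residue modulo $3$, and put $k=d/\sqrt{\log d}$. The probability of more than $k$ revisits among the first $Kd$ jumps is at most $3\cdot2^{Kd}(C/d)^{k/3}$. This is superexponentially small, so these paths may be discarded too.

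**Step IV: the remaining paths.** Let $\varepsilon=c_1/2$ and $\xi'=\varepsilon\lceil\xi/\varepsilon\rceil$. This variable takes finitely many values; let $a'$ be the largest. For $\Lambda>a'$ put $w=1/(\Lambda-\xi')$. The ratio $\mathbb Ew^2/\mathbb Ew$ is continuous in $\Lambda$. It tends to $\infty$ as $\Lambda\downarrow a'$ and to $0$ as $\Lambda\to\infty$. Choose $\Lambda$ so that it equals $s/n$. Then $\Lambda$ stays in a compact subset of $(a',\infty)$.

A sequence of sites $x_0,\dots,x_n$ contributes to $\bar N_s(y)$ at most its probability under $\mathsf P$ times
$$e^{-s}\int_{s_0+\dots+s_n=s}\exp\Big(\sum_is_i\xi'(x_i)\Big)\le e^{(\Lambda-1)s}\prod_{i<n}w(x_i).$$
There are only $o(d)$ revisits, so the product has mean at most $e^{o(d)}(\mathbb Ew)^n$.

Put $s'=n\,\mathbb Ew$. From $q_m(s')\ge e^{-s'}(s')^n\,\mathsf P^n(\mathbf 0,y)/n!$ we get
$$\mathsf P^n(\mathbf 0,y)(\mathbb Ew)^n\le e^{s'-n+o(d)}q_m(s').$$
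For the profile $\phi=w/(\mathbb Ew^2)^{1/2}$, the choice of $\Lambda$ gives $\mu_\phi s=s'$ and $\mathbb E[\xi'\phi^2]\,s=\Lambda s-n$. Hence the mean contribution of the remaining paths with $n$ jumps is at most
$$e^{(\Lambda-1)s+s'-n+o(d)}q_m(s')\le e^{(\lambda_\phi+\varepsilon)s+o(d)}q_m(\mu_\phi s)\le e^{-c_1s/2+o(d)},$$
by (6). Sum over $n$ and integrate over $s$. ∎

*Proof of Theorem 2, lower bounds.* The bound on $\tau_y^{\rm mf}$ follows from Markov's inequality. After $\tau_y$, the site $y$ stays occupied for a unit of time with probability at least $c$. So $\mathbb P(\tau_y\le t_1d-1)\to0$. For the cover time, take $|y|=d$. ∎

### B.2 Second moment computation

Fix $u_0>0$ and put $U=u_0d$. Let $Y$ be the walk from $x$ conditioned on $Y_U=y$, and let $m=d_{\rm H}(x,y)$. Note that $q_m(U)\ge e^{-Cd}$. The density of the bridge on $[0,u]$ with respect to the free walk is
$$D_u=q_{d_{\rm H}(Y_u,y)}(U-u)/q_m(U).$$

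**Lemma 11.** *For each $\varepsilon>0$, with bridge probability tending to one uniformly in $x$ and $y$,*
$$\log D_u\le-\frac uU\log q_m(U)+\varepsilon d\qquad\text{for all }u\le U.$$

*Proof.* Fix $K$ and let $u_k=kU/K$. Let $I_1,\dots,I_K\in\mathbb Z_b^d$ be the increments over the $K$ intervals. They are i.i.d., with some law $\pi$, under the free walk, and exchangeable under the bridge. So under the bridge
$$E\log D_{u_k}=-H(I_1,\dots,I_k)-k\,E\log\pi(I_1).$$
By exchangeability, $H(I_k\mid I_1,\dots,I_{k-1})$ is nonincreasing in $k$. Therefore
$$E\log D_{u_k}\le\frac kKE\log D_U=-\frac kK\log q_m(U).$$
The coordinates of the bridge are independent. So $\log D_{u_k}$ is a sum of $d$ independent bounded terms, and it is within $o(d)$ of its mean with probability tending to one.

Under the free walk, $D$ is a nonnegative martingale of mean one. By Doob's inequality, for every $B>0$ the event $\{\sup_{u\le u_k}D_u>Be^{\sqrt d},\ D_{u_k}\le B\}$ has bridge probability at most $B\cdot(Be^{\sqrt d})^{-1}=e^{-\sqrt d}$. This extends the bound from $u_k$ to $[u_{k-1},u_k]$, with an error $Cd/K+o(d)$. Take $K$ large. ∎

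**Proposition 12.** *Suppose that $\lambda_\phi t+\ell_\alpha(\mu_\phi t)>0$, and let $\eta>0$. Whp,*
$$P_x^\xi(\tau_y\le(t+\eta)d)\ge e^{-2\eta d}\qquad\text{for all $x,y$ with }d_{\rm H}(x,y)\le\alpha d.$$

*Proof.* Fix a landscape for which Lemma 7 holds with the functions $\phi$, $\phi^2$ and $\xi\phi^2$. All estimates below are uniform in this landscape and in $x,y$. Put $\mu=\mu_\phi$, $U=\mu td$ and $\gamma=\phi/\mathbb E\phi$.

**Step I: a change of time.** Multiply all three rates at each site $z$ by $\gamma(z)$. Call the time of the new process $u$. Giving each lineage the clock $\int_0^u\gamma(X_{u'})\,du'$ recovers the original BRW. In the new process the motion of a single particle has jump rate $\gamma$; call its law $\tilde P$.

**Step II: a path measure.** Sample the bridge $Y$. Keep only its number of jumps $N$, its holding times $\Delta_0,\dots,\Delta_N$, and the change in distance to $y$ at each jump. Build a path $X$ with the same data, visiting sites $z_0=x,z_1,\dots,z_N$. At the $i$th jump, choose $z_i$ in the prescribed class $\mathcal C_i$ of $z_{i-1}$ with probability proportional to $\phi$. Then $z_N=y$. Call the law of this path $Q$.

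Let $\phi_i$ be the average of $\phi$ over $\mathcal C_i$, and let $N_u$ be the number of jumps by time $u$. With respect to the free walk on $[0,u]$, the densities of $Q$ and $\tilde P$ are
$$D_u\prod_{i=1}^{N_u}\frac{\phi(z_i)}{\phi_i}\qquad\text{and}\qquad e^{\int_0^u(1-\gamma)}\prod_{i=0}^{N_u-1}\gamma(z_i).$$
Here and below, integrals are along the path. Therefore
$$M_u:=e^{-\int_0^u\xi\gamma}\,\frac{dQ}{d\tilde P}\Big|_{[0,u]}=D_u\,e^{\int_0^u(\gamma-1-\xi\gamma)}\,\frac{\phi(X_u)}{\phi(x)}\prod_{i=1}^{N_u}\frac{\mathbb E\phi}{\phi_i}.\tag{7}$$

**Step III: a law of large numbers.** The following hold with $Q$-probability tending to one.

- $cd\le N\le Cd$. The lower bound holds because the coordinates of the bridge are independent and each jumps with probability at least $c$. The upper bound follows from a Poisson tail and $q_m(U)\ge e^{-Cd}$.
- $\sum_i\Delta_i^2\le d\log\log d$. Given $N$, the $\Delta_i$ are uniform spacings, so this sum has mean $2U^2/(N+2)$.
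- At most $d/\sqrt{\log d}$ jumps use a class of size less than $d^{7/8}$. Under the free walk each jump does so with conditional probability at most $3d^{-1/8}$. So for the first $Cd$ jumps the opposite event is superexponentially unlikely, and it remains so under the bridge.

Condition on the data of the bridge. Call the $i$th jump *ordinary* if $|\mathcal C_i|\ge d^{7/8}$ and $z_{i-1}$ is $y$-regular. A jump into a class of size at least $d^{7/8}$ lands on an irregular site with conditional probability $O(d^{2/3-7/8})$. So, with probability tending to one, only $O(d/\sqrt{\log d})$ jumps are not ordinary. By Cauchy–Schwarz, the holding times that follow them sum to $o(d)$.

At an ordinary jump, $\phi_i=\mathbb E\phi+o(1)$. The conditional means of $\gamma(z_i)$ and $\xi(z_i)\gamma(z_i)$ are $1/\mu+o(1)$ and $\mathbb E[\xi\phi^2]/\mu+o(1)$. Since $\sum_i\Delta_i^2=o(d^2)$, Doob's $L^2$ inequality gives, uniformly in $u\le U$ and in $Q$-probability,
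$$\int_0^u\gamma=\frac u\mu+o(d),\qquad\int_0^u(\gamma-1-\xi\gamma)=-\frac{\lambda_\phi u}\mu+o(d).$$
The last two factors in (7) are $e^{o(d)}$. By hypothesis, $-\log q_m(U)\le\lambda_\phi td=\lambda_\phi U/\mu$. Lemma 11 now shows that the event
$$\mathcal G=\Big\{\sup_{u\le U}M_u\le e^{\eta d},\ \int_0^U\gamma\le(t+\eta)d\Big\}$$
satisfies $Q(\mathcal G)\to1$.

**Step IV: two moments.** Let $W$ be the sum of $M_U\mathbf 1_{\mathcal G}$ over the lineages alive at time $U$. If $W>0$, then $\tau_y\le(t+\eta)d$ in the original time. By the many-to-one formula [9], $EW=Q(\mathcal G)$, and the sum of $M_u$ over the lineages alive at time $u$ has mean one.

Given the history up to time $u$, the expected contribution to $W$ of the descendants of one particle is at most $M_u\mathbf 1\{M_u\le e^{\eta d}\}$. Decomposing pairs of lineages by the time at which they split gives
$$EW^2\le e^{\eta d}\big(1+2U\max_z\xi(z)_+\gamma(z)\big)\le Cd\,e^{\eta d}.$$
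Conclude with $P(W>0)\ge(EW)^2/EW^2$. ∎

*Proof of Theorem 2, upper bounds.* Let $t>T(\alpha)$. By (3) and continuity, there are a profile $\phi$ and $\delta>0$ with $\lambda_\phi t+\ell_{\alpha'}(\mu_\phi t)>0$, where $\alpha'=\min\{1,\alpha+2\delta\}$. Let $0<\eta<\delta/(2C_0)$. Apply Proposition 12 with $\alpha'$, and then Lemma 9 with $n=2\eta d$ and $A=\{y:|y|\le(\alpha+\delta)d\}$. This bounds both $\tau_y$ and $\tau_y^{\rm mf}$ by $(t+C\eta)d$, simultaneously on $A$. For $\alpha=1$ we have $A=\mathbb H$. ∎

## C. Proofs for the unbounded regime

### C.1 A lower bound valid on every landscape

Let $\chi>0$, and let $v:\mathbb H\to(0,\infty)$ satisfy $v\ge\xi_++e^\chi$. Define
$$\mathcal L(y)=\min\sum_{i=0}^k\frac{\chi\,d_{\rm H}(z_i,z_{i+1})}{v(z_i)},$$
where the minimum is over all chains $z_0=\mathbf 0,z_1,\dots,z_{k+1}=y$. If $v(z_i)\le v(z_{i-1})$ for some $1\le i\le k$, deleting $z_i$ does not increase the sum. So we may assume that $v(z_0)<\dots<v(z_k)$.

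**Lemma 13.** *We have $P_{\mathbf 0}^\xi(\tau_y\le\mathcal L(y)-1\text{ for some }y)\le\exp(-e^\chi)$.*

*Proof.* Put
$$V(t,x)=\max_z\big[v(z)(t-\mathcal L(z))-\chi\,d_{\rm H}(z,x)\big].$$
This function is $\chi$-Lipschitz in $x$, and is increasing, convex and piecewise linear in $t$. Since $\mathcal L(x)=\min_z[\mathcal L(z)+\chi d_{\rm H}(z,x)/v(z)]$, it vanishes exactly at $t=\mathcal L(x)$. Also $V(t,x)\ge v(x)(t-\mathcal L(x))$. By convexity, $\partial_tV(t,x)\ge v(x)$ wherever $V(t,x)>0$.

Let $\Psi_t$ be the sum of $e^{-V(t+1,x)}$ over the positions $x$ of the particles at time $t$. Stop it when some particle first has $V\le0$. Before then, a particle at $x$ contributes to the drift at most
$$e^{-V}\big(-v(x)+\xi(x)+e^\chi\big)\le0 .$$
So the stopped process is a nonnegative supermartingale. It starts at $e^{-V(1,\mathbf 0)}\le\exp(-e^\chi)$, and is at least $1$ if it is ever stopped. The event in the lemma forces it to be stopped. ∎

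### C.2 Hops and ladders

Let $\Gamma_d$ equal $Ca(d)$, $Cd$ and $Cd^\kappa$ in Theorems 3, 4 and 5 respectively, with $C$ large. By (A2), whp $1+\xi(z)_-\le\Gamma_d$ for all $z$. We work on this event.

Follow one line of descent from a particle at $x$, and require it to make exactly one correct jump in each coordinate where $x$ and $x'$ differ. This shows that the particle has a descendant at $x'$ at time $u$ with probability at least
$$e^{-\Gamma_du}\,\big(u/(bd)\big)^{d_{\rm H}(x,x')}.\tag{8}$$

**Lemma 14 (hop).** *Let $4\le h\le\Gamma_d$, $\xi(z)\ge h$ and $1\le r\le d$. With $P_z^\xi$-probability at least $1-2/h-b^de^{-d^2}$, every site within distance $r$ of $z$ is visited by time*
$$\Theta(r,h)=\frac{r\log(e^2bd\,\Gamma_d/r)+C\log d}{h-1}.$$
*Moreover, for every $y$,*
$$\tau_y^{\rm mf}\le\frac{(|z|+d_{\rm H}(z,y))\log\Gamma_d+Cd}{h-1}.\tag{9}$$

*Proof.* For $u=r/\Gamma_d$ and $d_{\rm H}(z,x')\le r$, the bound (8) is at least $p=(r/(ebd\,\Gamma_d))^r$. Let $n=\lceil d^2/p\rceil$. By (4), the clone at $z$ has at least $n$ members at time $\log(nh)/(h-1)$, except with probability $2/h$. A given site of the ball is then missed during the next $u$ time units with probability at most $e^{-d^2}$.

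For (9), apply (8) twice with $u=d/\Gamma_d$. This gives
$$\bar N_{s+2u}(y)\ge e^{-Cd}\,\Gamma_d^{-|z|-d_{\rm H}(z,y)}\,e^{(h-1)s}.$$
Now integrate over $s$. ∎

The *rungs* are the numbers $s_j=e^j$, $j\in\mathbb N$, that lie in $[\frac1{20}\log d,\,e^{-4}d]$. Put
$$L_j=\log(d/s_j)\ge4,\qquad\rho_j=\big\lceil(s_j+2\log d)/L_j\big\rceil .$$
If $s_j\le\log d$, then $\rho_j\le4$ for large $d$. Otherwise $\rho_j\le3s_j/4+1$. So always $\rho_j\le s_j$. Since $L_j\le\log d\le20s_j$, also $\rho_j\le61s_j/L_j$.

A ball of radius $\rho_j$ has at least $(d/\rho_j)^{\rho_j}\ge d^2e^{s_j}$ sites. It contains no mark of size at least $s_j$ with probability at most $e^{-d^2}$. Hence, whp, for every rung, every ball of radius $\rho_j$ contains a mark of size at least $s_j$. We work on this event as well.

Say that a site is *on rung $j$* if its mark is at least $s_j$. By Lemma 14, a particle on rung $j$ at a site of rate at least $h$ has a descendant on rung $j+1$ within time
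$$\Theta(\rho_{j+1},h)\le\frac{\rho_{j+1}\log\Gamma_d+Cs_j}{h-1},\tag{10}$$
except with probability $2/h+b^de^{-d^2}$. By (8) with $u=1/\Gamma_d$, a particle anywhere reaches the lowest rung within unit time with probability at least $d^{-C}$. There are at most $\log d$ rungs, and each hop succeeds with probability at least $1/4$. By the strong Markov property, **climbing the ladder from any site and making a bounded number of further hops succeeds with probability at least $d^{-C}$.**

### C.3 Proof of Theorem 3

By symmetry we may assume that $y\in\{0,1\}^d$. The *type* of a tuple of sites is the joint law of their symbols at a uniformly chosen coordinate. Tuples of bounded length have polynomially many types. The number of tuples $(z_1,\dots,z_k)$ that have a given joint type with $y$ is $\exp(dH(Z_1,\dots,Z_k\mid Z_{k+1})+O(\log d))$, where $Z$ has that type.

Every route has $\sum_{i\ge0}r_i\ge\alpha$ and $h_i\le\log b$, so $c_\kappa(\alpha)>0$. Taking $k=1$ and $Z_1$ rarely nonzero shows that $c_0(\alpha)=c_0^{\rm mf}(\alpha)=\alpha$.

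**Lower bound.** Fix $\varepsilon>0$. Apply Lemma 13 with
$$e^\chi=\varepsilon a(d),\qquad v=e^\chi\big(1+\lceil\xi_+/e^\chi\rceil\big)\le\xi_++2\varepsilon a(d).$$
Then $\chi\sim\log a(d)$. Whp all marks are at most $2d\log b$. If $\kappa=0$, this gives $v\le(1+3\varepsilon)a(d)$. So $\mathcal L(y)\ge(1-o(1))\alpha\mathfrak t_d/(1+3\varepsilon)$, which suffices.

Let $\kappa>0$. The function $v$ takes at most $K=K(\varepsilon)$ values. So an optimal chain has $k\le K$ and increasing marks. A sum of $k$ marks at distinct sites exceeds $x$ with probability at most $(1+x)^ke^{-x}$. By a union bound over types, whp $\mathcal E(\mathbf 0)\le\sqrt d$ and all tuples of $k\le K$ distinct sites satisfy
$$\sum_{i=1}^k\mathcal E(z_i)\le dH(Z_1,\dots,Z_k\mid Z_{k+1})+\sqrt d .\tag{11}$$

Let $M<c_\kappa(\alpha)$. Suppose that $\mathcal L(y)\le M\mathfrak t_d$ along a sequence of landscapes with these properties. Pass to a subsequence along which $k$, the type of an optimal chain, and the ratios $\mathcal E(z_i)/d$ converge. In the limit we obtain symbols $Z_i$ and numbers $0=h_0\le h_1\le\dots\le h_k$. They satisfy (2), by (11) applied to subtuples. By regular variation,
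$$\sum_{i=0}^k\frac{r_i}{h_i^\kappa+2\varepsilon}\le M .$$
The indices with $h_i^\kappa<\sqrt\varepsilon$ form an initial segment, and their $r_i$ sum to at most $3M\sqrt\varepsilon$. For small $\varepsilon$ this is less than $\alpha$, so some index remains. Delete the symbols $Z_i$, $i\ge1$, in this segment. We obtain an $\alpha$-route with $r_0\le3M\sqrt\varepsilon$ and cost at most $(1+2\sqrt\varepsilon)M$. For small $\varepsilon$ this contradicts $M<c_\kappa(\alpha)$.

Hence $\mathcal L(y)>M\mathfrak t_d$ whp, and Lemma 13 gives the lower bound on $\tau_y$. Varying $\alpha$ gives the lower bound on $\tau_{\rm cov}$.

**Short distances.** For fixed $\delta\in(0,1]$ and large $d$ we claim that
$$P_x^\xi\big(\tau_{x'}\le C\delta^{1-\kappa}\mathfrak t_d\big)\ge d^{-C}\qquad\text{whenever }d_{\rm H}(x,x')\le\delta d,\tag{12}$$
with $C$ independent of $\delta$. Climb from $x$ to the highest rung $s_J\le e^{-4}\delta d$. The total displacement is at most $\sum_{j\le J}s_j\le\delta d$. The function $s/a(s)$ is regularly varying of index $1-\kappa>0$. By (10) and Potter's bounds [3, Theorem 1.5.6], the climb takes time at most
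$$1+C\log a(d)\sum_{j<J}\frac{s_j}{a(s_j)}\le C\log a(d)\,\frac{s_J}{a(s_J)}\le C\delta^{1-\kappa}\mathfrak t_d .$$
A last hop, of radius at most $2\delta d$ at rate $a(s_J)$, reaches $x'$ and obeys the same time bound. This proves (12).

With $\delta=1$, Lemma 9 gives $\tau_{\rm cov}\le C\mathfrak t_d$ with conditional probability tending to one. Together with the lower bound, this shows that $\sup_\alpha c_\kappa(\alpha)<\infty$.

**Lemma 15.** *Fix an $\alpha$-route and $\eta\in(0,1)$. Whp, for every pair of sites $z_0,z_{k+1}$ at distance $\lfloor\alpha d\rfloor$, there are sites $z_1,\dots,z_k$ with*
$$d_{\rm H}(z_i,z_{i+1})=r_id+O(1)\quad(0\le i\le k),\qquad\mathcal E(z_i)\ge(1-\eta)h_id\quad(1\le i\le k).$$

*Proof.* Fix the pair. By symmetry take $z_0=\mathbf 0$ and $z_{k+1}\in\{0,1\}^d$. Let $\mathcal T$ be the set of tuples that have, jointly with $z_{k+1}$, a fixed feasible type within $O(1/d)$ of the law of the route. Its projection $\mathcal T_S$ onto the indices in $S$ has size $\exp(dH((Z_i)_{i\in S}\mid Z_{k+1})+o(d))$. By invariance under permutations of coordinates, all fibers of this projection have the same size.

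Let $\mathcal E_1,\dots,\mathcal E_k$ be independent fields of unit exponentials. Since $P(\max_i\mathcal E_i(z)-\log k>s)\le e^{-s}$, we can couple them to the marks so that $\mathcal E\ge\max_i\mathcal E_i-\log k$. Put $\pi_i=e^{-(1-\eta)h_id}/k$. Let $W$ count the tuples in $\mathcal T$ with $\mathcal E_i(z_i)\ge-\log\pi_i$ for every $i$. Any such tuple has the required properties.

Janson's inequality [10, Theorem 2.18] states that $P(W=0)\le\exp(-(EW)^2/\bar\Delta)$. Here $\bar\Delta$ is the sum of the joint probabilities over ordered pairs of tuples that agree in at least one index, including equal tuples. Grouping the pairs by the set $S$ of indices where they agree, and using (2), we get
$$\frac{\bar\Delta}{(EW)^2}\le\sum_{S\ne\emptyset}\frac1{|\mathcal T_S|\prod_{i\in S}\pi_i}\le e^{-cd}.$$
So $P(W=0)\le\exp(-e^{cd})$, and a union bound over the pairs finishes the proof. ∎

**Upper bound.** Fix small $\delta,\eta>0$, and an $\alpha$-route with $r_0\le\delta$ and cost at most $c_\kappa(\alpha)+\delta$. Let $|x|=O(\log d)$ and $\big||y|-\alpha d\big|\le\delta d$. Choose $z_{k+1}$ at distance $\lfloor\alpha d\rfloor$ from $z_0=x$ and within $2\delta d$ of $y$. Take $z_1,\dots,z_k$ from Lemma 15.

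Use (12) to go from $x$ to $z_1$ and from $z_{k+1}$ to $y$. Use Lemma 14 for the hops in between. The hop from $z_i$ takes time at most
$$\Theta\big(r_id+O(1),\,a((1-\eta)h_id)\big)=\Big(\frac{r_i}{(1-\eta)^\kappa h_i^\kappa}+o(1)\Big)\mathfrak t_d .$$
So, with probability at least $d^{-C}$, the site $y$ is reached from $x$ by time
$$\big((1-\eta)^{-\kappa}(c_\kappa(\alpha)+\delta)+C\delta^{1-\kappa}\big)\mathfrak t_d .$$
Apply Lemma 9 with $n=C\log d=o(\mathfrak t_d)$. This gives the upper bound simultaneously for all these $y$. Finitely many values of $\alpha$ account for all of $\mathbb H$, which gives the upper bound on $\tau_{\rm cov}$.

**The mean-field time.** Lemma 15 with $k=1$, together with (9), gives $\tau_y^{\rm mf}\le(c_\kappa^{\rm mf}(\alpha)+o(1))\mathfrak t_d$ whp.

Let $\kappa=0$. Whp $\bar N_s(y)\le e^{(1+o(1))a(d)s}(s/d)^{|y|}$. For $s\le(1-\varepsilon)\alpha\mathfrak t_d$ this is at most $\exp(-(\varepsilon\alpha-o(1))d\log a(d))$, which gives the matching lower bound.

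Let $\kappa>0$. Consider a route with $r_0\le\delta\le\alpha/2$ and cost at most $c_\kappa(\alpha)+1$, and put $h_*=\max_ih_i$. Since $\sum_{i\ge1}r_i\ge\alpha/2$, we have $h_*^\kappa\ge\beta:=\alpha/(2c_\kappa(\alpha)+2)$. Keeping only an index at which $h_*$ is attained gives a route with $k=1$. Hence
$$c_\kappa^{\rm mf}(\alpha)\le\frac\delta\beta+\sum_{i\ge1}\frac{r_i}{h_*^\kappa}.$$
Choose $\varrho\in(0,\alpha)$ so small that any symbol that is nonzero with probability at most $\varrho$ has entropy at most $(\beta/2)^{1/\kappa}$. By (2), every $i\ge1$ with $r_0+\dots+r_{i-1}\le\varrho$ has $h_i^\kappa\le\beta/2$. The $r_i$ of these indices sum to at least $\varrho-\delta$. Therefore the cost is at least
$$\sum_{i\ge1}\frac{r_i}{h_*^\kappa}+\frac{\varrho-\delta}\beta\ \ge\ c_\kappa^{\rm mf}(\alpha)+\frac{\varrho-2\delta}\beta .$$
Letting $\delta\downarrow0$ gives $c_\kappa(\alpha)\ge c_\kappa^{\rm mf}(\alpha)+\varrho/\beta$. ∎

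### C.4 Proof of Theorem 4

**Upper bound.** Use (10) with $h=a(s_j)\sim\sigma s_j$. The hop from rung $j$ takes time at most
$$(1+o(1))\frac{e\log d}{\sigma L_{j+1}}+O\Big(1+\frac{\log^2d}{s_j}\Big).$$
The error terms sum to $O(\log d)$. Since $L_j=\log d-j$, we have $\sum_j1/L_j=\log\log d+O(1)$. From the top rung, a hop of radius $d$ takes time $O(\log d)$. Lemma 9 with $n=C\log d$ now bounds $\tau_{\rm cov}$. The bound on $\tau_y^{\rm mf}$ is (9), with $z$ on the top rung.

**Lower bound.** Fix $\varepsilon\in(0,1/4)$, and put $\theta=1/(1-2\varepsilon)$ and $g=\max\{\mathcal E,d^{1-\varepsilon}\}$. For large $d$, Lemma 13 applies with $e^\chi=d^{1-2\varepsilon}$ and $v=\theta\sigma g$. For an optimal chain write
$$g_i=g(z_i),\qquad n_i=d_{\rm H}(z_i,z_{i+1}),\qquad t_i=n_i/g_i .$$
Then $\mathcal L(y)=(\theta^2\sigma)^{-1}\log d\,\sum_it_i$. It suffices to show that whp
$$\sum_{i=0}^kt_i\ge(1-o(1))\,e\,\theta^{-4}\log\log d .\tag{13}$$
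The $g_i$ increase strictly, so $g_i=\mathcal E(z_i)$ for $1\le i\le k$. Whp $g_0=d^{1-\varepsilon}$.

*Step I: an entropy budget.* A sphere of radius $n$ has at most $e^{f(n)}$ sites, where $f(n)=n\log(ebd/n)$. Also $\mathbb Ee^{(1-\varepsilon)\mathcal E}=1/\varepsilon$. By Markov's inequality, the probability that some chain of distinct sites $\mathbf 0,z_1,\dots,z_j$ violates
$$(1-\varepsilon)\sum_{i=1}^j\mathcal E(z_i)\le\sum_{i=0}^{j-1}\big(f(n_i)+3\log d\big)$$
is at most $\sum_{j\ge1}(\varepsilon d^2)^{-j}=o(1)$. Since $3\log d\le\varepsilon g_i$, whp our chain satisfies $\sum_{i=1}^jg_i\le\theta\sum_{i<j}f(n_i)$ for every $j\le k$. Define
$$B_0=g_0,\qquad B_{j+1}=B_j-g_j+\theta f(n_j).$$
The last inequality says that $B_j\ge g_j$ for all $j\le k$.

Put $\Lambda_j=\log(ebd/B_j)$, so that $\Lambda_0\ge\varepsilon\log d$. We may assume that $\sum_it_i\le3\log\log d$, since otherwise (13) holds. Then $g_k\ge|y|/(3\log\log d)$, and so $\Lambda_k<\log\log d$. Let $l\le k$ be the first index with $\Lambda_l<\log\log d$.

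*Step II: the budget grows slowly.* Fix $j<l$, and write $t=t_j$, $\Lambda=\Lambda_j$ and $x=g_j/B_j\in(0,1]$. Since $n_j=txB_j$,
$$\frac{B_{j+1}}{B_j}=1+x\Big(\theta t\big(\Lambda+\log\tfrac1t\big)-1\Big)+\theta t\,x\log\tfrac1x\le\max\Big\{1,\theta t\big(\Lambda+\log\tfrac1t\big)\Big\}+\theta t .$$
Recall that $\Lambda\ge\log\log d$ is large. If $t\le\Lambda^{-2}$, the maximum equals $1$. Otherwise $\Lambda+\log(1/t)\le\theta\Lambda$. In both cases,
$$\Lambda_j-\Lambda_{j+1}\le\log_+(\theta^2t\Lambda)+\log(1+\theta t).$$
Because $\log_+A\le A/e$, the right side is at most $\theta^3t\Lambda/e$. Because $t\le3\Lambda$, it is also $O(\log\Lambda)=o(\Lambda)$. Together these bounds give
$$\log(\Lambda_j/\Lambda_{j+1})\le\theta^4t_j/e .$$
Summing over $j<l$ yields
$$\sum_jt_j\ge e\,\theta^{-4}\log\frac{\varepsilon\log d}{\log\log d},$$
which is (13). Let $\varepsilon\downarrow0$. ∎

### C.5 Proof of Theorem 5

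**Step I: explosion.** If $\zeta_n=\infty$ for some $n$, the infinite-alleles process dies out almost surely. We show that otherwise $\zeta<\infty$ almost surely.

Suppose that every $\zeta_n$ is finite. Then the marks are almost surely unbounded, so the first time $\sigma_j$ at which a mark of size at least $e^j$ appears is finite. For large $j$, the clone founded at that time has rate at least $h=e^{j\kappa}$. By (4), it has at least $h\exp(2e^{j+1})$ members after a time $Ce^j/h$, except with probability $2/h$. Each member independently produces a mark of size at least $e^{j+1}$ within a further time $1/h$, with probability at least $\exp(-e^{j+1})/(2h)$. Hence
$$P\big(\sigma_j<\infty,\ \sigma_{j+1}\wedge\zeta>\sigma_j+Ce^{j(1-\kappa)}\big)\le Ce^{-j\kappa}.$$
By Borel–Cantelli, $\sup_j\sigma_j<\infty$. Infinitely many mutations occur by this time, so $\zeta<\infty$.

**Step II: from one high peak to the whole cube.** Start from a site with mark at least $\frac14\log d$, which is on the lowest rung. Climb the ladder using $h=s_j^\kappa$, and finish with a hop of radius $d$. We have
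$$\rho_{j+1}\log\Gamma_d\le Cs_j\frac{\log d}{L_{j+1}}=Cs_j\Big(1+\frac{\log s_{j+1}}{L_{j+1}}\Big)\le Cs_j\log s_j .$$
By (10), the total time is at most $C\sum_js_j^{1-\kappa}\log s_j+Cd^{1-\kappa}\log d=o(1)$. The total failure probability is at most $\sum_j(2s_j^{-\kappa}+b^de^{-d^2})=o(1)$. The clone at the starting site also survives forever with probability $1-o(1)$.

**Step III: conclusion.** Apply Lemma 8 with $n=\lceil d^{1/3}\rceil$, and work outside its exceptional event. If $\zeta_n=\infty$, both processes die out. If $\zeta_n<\infty$, then one of the first $n$ mutants has a mark of size at least $\frac14\log d$, except with probability $(1-d^{-1/4})^n=o(1)$. Apply Step II at the first time such a site is reached. Outside an event of probability $o(1)$, we find that $\mathsf S=\{\zeta_n<\infty\}$, and that on this event
$$\zeta_n\le\tau_y\le\tau_{\rm cov}\le\zeta_n+o(1).$$
Now $\zeta_n\uparrow\zeta$, and by Step I the events $\{\zeta_n<\infty\}$ decrease to $\{\zeta<\infty\}$ up to a null set. This event has positive probability, by Lemma 9. The convergence in law follows. Finally, (9) with $z$ on the top rung gives $\tau_y^{\rm mf}=O(d^{1-\kappa}\log d)$ whp. ∎

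### C.6 Proof of Corollary 6

Let $\alpha=1-1/b$. The site $y^*$ is uniform on $\mathbb H$, so $\big||y^*|-\alpha d\big|\le d^{2/3}$ whp. The upper bounds above hold simultaneously for all targets in this shell.

For the lower bound, $P_{\mathbf 0}^\xi(\tau_y\le t)$ does not depend on $\xi(y)$ and is increasing in $(\xi(z))_{z\ne y}$. The conditional probability of $\{y^*=y\}$ given these variables is decreasing in them. By Harris's inequality,
$$\mathbb P(\tau_y\le t,\ y^*=y)\le b^{-d}\,\mathbb P(\tau_y\le t).$$
Our lower bounds hold under $\mathbb P$ along arbitrary sequences of targets with $|y|/d\to\alpha$, and hence uniformly over the shell. Summing over $y$ in the shell completes the proof. ∎
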